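# Lifetime and radiative steepening of quasisolitons in the MMT model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quasisolitons of the Majda–McLaughlin–Tabak (MMT) model with the deep water parameters $\alpha=1/2$, $\beta=3$, $\lambda=+1$, on the line and with a fixed short-wave filter. We prove that a quasisoliton of small steepness $\varepsilon$ keeps its shape for a time $\exp[(2\pi(2-\sqrt2)-o(1))/\varepsilon]$. During this time it radiates wave action backward at a rate asymptotic to $C\exp[-2\pi(2-\sqrt2)/\varepsilon]$. The constant $C$ is determined by a parameter-free integral equation. It is strictly positive and independent of the filter. The radiation increases both the carrier wave number and the steepness, and we find both rates.

**Keywords:** MMT model, quasisolitons, freak waves, exponential asymptotics

## 1. Introduction

One view of freak waves is that they are crests of persistent, soliton-like groups. This raises two questions: how long such a group lives, and whether it fades or steepens as it ages. The Nonlinear Schrödinger Equation (NLSE) answers neither, because its solitons are exact.

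The MMT model [2] keeps the full dispersion law of gravity waves. Its localized groups resonate with a wave running in the opposite direction, and are therefore called quasisolitons [3, 4]. Pushkarev and Zakharov [1] simulated the case $\alpha=1/2$, $\beta=3$, $\lambda=+1$. They found that quasisolitons survive for thousands of periods, that small ones appear stable, and that steep ones become oscillating "quasibreathers". They located the radiated wave number, but obtained neither an emission rate nor a lifetime.

The closest theory is that of Rumpf, Newell and Zakharov [5], who treated $\beta=0$ formally and numerically. The idea that the balance of action and momentum drives a radiating pulse to higher wave numbers comes from their work. Exponentially small radiation in related equations was calculated by formal asymptotics in [6, 7]; see [8] for recent numerical work. The rigorous results [9, 10] concern steady or time-periodic waves of other equations, and the Cauchy theory of MMT in [11] assumes $\alpha>1$. We know of no proof of a lifetime or an emission law for MMT quasisolitons.

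We prove both. Put $c=3-2\sqrt2$. A quasisoliton with carrier wave number $k_m=1$ and steepness $\mu=\varepsilon\ll1$ emits wave action at the rate

$$\Gamma=\sqrt2\,\pi^2c^4\,Y_*^2\,r^2,\qquad r=e^{-\pi(2-\sqrt2)/\varepsilon},\tag{1}$$

where $Y_*>0$ is an absolute constant defined in Section 3. Its wave number grows at the mean rate $2(1+c)\Gamma/\varepsilon$, and its steepness grows at the mean rate $(5+7c)\Gamma$. These laws hold for solutions of the Cauchy problem up to the time $r^{-2+\eta}$, for every fixed $\eta>0$. The precise statement is in Section 5. It concerns small steepness and does not cover the steep quasibreathers of [1].

The proof uses modulation theory [12], Kato's smoothing method [13] and the windowed Fourier transform [14]. Computing the tail in wave number space is an idea of Akylas and Yang [7].

## 2. Basic model

Let $D=-i\partial_x$ and $\hat u(k)=\frac1{2\pi}\int ue^{-ikx}dx$. We consider

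$$i\psi_t=\omega(D)\psi+\mathcal N(\psi),\qquad \mathcal N(\psi)=B\big(|B\psi|^2B\psi\big),\qquad x\in\mathbb R,\tag{2}$$

where $\omega(k)=|k|^{1/2}$, $B=b(D)$ and $b(k)=|k|^{3/4}\chi(k)$. For $\chi\equiv1$ this is the equation of [1].

The computations in [1] used a dissipative low-pass filter. We use a conservative one: $\chi$ is any fixed real smooth function that equals $1$ on $[-3,3]$ and is supported in some interval $[-K,K]$.

We work in the space of $L^2$ functions with spectrum in $[-K,K]$, with norm $\|\cdot\|$ and scalar product $(u,v)=\operatorname{Re}\int\bar uv\,dx$. There Eq. (2) is an ordinary differential equation. It conserves the wave action and the momentum,

$$N=\|\psi\|^2,\qquad P=(D\psi,\psi),$$

so its solutions are global. In this space $\|u\|_\infty\le C\|u\|$. The operator $B$ is bounded on $L^\infty$ because $b\in H^1$.

Throughout, $\varepsilon\to0$, $\langle x\rangle=(1+x^2)^{1/2}$, and

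$$d=1/\log(1/\varepsilon),\qquad \gamma=\pi/2-d.$$

We write $X\lesssim X'$ for $X\le CX'$. We write $X\lessapprox X'$, or $X=\widetilde O(X')$, for $|X|\le e^{o(1/\varepsilon)}X'$. This notation absorbs powers of $\varepsilon$ and factors $e^{Cd/\varepsilon}$, but no fixed power of $r$.

We need two facts about the NLSE soliton, due to Weinstein [12]. Consider the form

$$\int\big(|u'|^2+|u|^2-6\operatorname{sech}^2y\,(\operatorname{Re}u)^2-2\operatorname{sech}^2y\,(\operatorname{Im}u)^2\big)dy.\tag{3}$$

The kernel of its operator is the real span of $i\operatorname{sech}y$ and $(\operatorname{sech}y)'$. The form is bounded below by a positive multiple of $\|u\|_{H^1}^2$ on the orthogonal complement of

$$\operatorname{sech}y,\quad i(\operatorname{sech}y)',\quad y\operatorname{sech}y,\quad i(y\operatorname{sech}y)'.\tag{4}$$

## 3. Solitons and quasisolitons

An exact soliton $e^{-i\nu t}Q(x-Vt)$ would satisfy $L_p(D)Q=\mathcal N(Q)$, where $p=(k_m,\mu)$ and

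$$L_p(k)=\nu+Vk-\omega(k),\qquad V=\frac1{2\sqrt{k_m}},\qquad \nu=\sqrt{k_m}\Big(\frac12+\frac{\mu^2}8\Big).$$

The symbol $L=L_p$ has exactly one zero, $k_0=-k_m(c+O(\mu^2))$. We take $p$ in the disc $\mathcal P=\{|p-(1,\varepsilon)|\le\varepsilon^{10}\}$. Then $1/L'(k_0)\to\sqrt{2c}$.

Put

$$k=1+\varepsilon\xi,\qquad s_*=1+c,\qquad \xi_*=s_*/\varepsilon .$$

Then $s_*^2=8c$ and $r=e^{-\pi\xi_*/2}$, and the resonance lies at $\xi=-\xi_*+O(\varepsilon)$.

Fix a smooth step $h_0$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Let $h=h_0(\xi_*-|\xi|)$, acting as a Fourier multiplier. For $k_m=1$ we define the quasisoliton by

$$L_pQ=h\,\mathcal N(Q).\tag{5}$$

For other $k_m$ we use the scaling of the model, $Q_p(x)=k_m^{-5/4}Q_{(1,\mu)}(k_mx)$. These profiles do not depend on the filter.

Write $U=BQ=\frac\varepsilon2e^{ix}v(\varepsilon x)$, and let $F(\xi)$ be the transform of $|v|^2v$. Eq. (5) becomes

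$$\hat v=\frac{2m}{1+\xi^2}F,\qquad m(\xi)=\frac{\varepsilon^2(1+\xi^2)\,h\,|k|^{3/2}}{8L_p(k)}.\tag{6}$$

For $m\equiv1$ this is the stationary NLSE. Its solution $\operatorname{sech}y$ has the transform $S=\frac12\operatorname{sech}(\pi\xi/2)$, which satisfies $(1+\xi^2)S=2S*S*S$.

Let $\mathbb E_\xi$ be the average over the plane $\xi_1+\xi_2+\xi_3=\xi$ with probability density proportional to $S(\xi_1)S(\xi_2)S(\xi_3)$. Put $Y=F/(S*S*S)$. For real $\hat v$, Eq. (6) reads

$$Y(\xi)=\mathbb E_\xi\big[G(\xi_1)G(\xi_2)G(-\xi_3)\big],\qquad G=mY,\qquad \hat v=SG.\tag{7}$$

Its limit at fixed $s=\varepsilon\xi\in[-s_*,s_*]$ is

$$Y_0(s)=\mathbb E\big[G_0(s\tau_1)G_0(s\tau_2)G_0(-s\tau_3)\big],\qquad G_0(s)=\frac{s^2|1+s|^{3/2}\,Y_0(s)}{4\,(2+s-2|1+s|^{1/2})}.\tag{8}$$

Here $\tau$ is uniformly distributed on the triangle $\tau_i\ge0$, $\tau_1+\tau_2+\tau_3=1$.

**Proposition 1.** *Eq. (8) has a unique continuous solution whose odd part is $O(s)$ and whose even part is $1+O(s^2)$. The number $Y_*=Y_0(-s_*)$ is positive.*

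*Let $J(\xi)=1+(\varepsilon\langle\xi_*-|\xi|\rangle)^{-1}$. For small $\varepsilon$, Eq. (7) has a real solution, analytic in $\mu$, such that*

$$|\hat v-S|+|\hat v'-S'|\lesssim\varepsilon\langle\xi\rangle JS,\qquad |F^{(n)}|\lesssim\langle\xi\rangle^2\langle(|\xi|-\xi_*)_+\rangle^CS\quad(n\le3).$$

*Each derivative in $\mu$ costs at most a power of $1/\varepsilon$. Moreover, $Y(\xi)\to Y_*$ uniformly for $|\xi+\xi_*|\le1$.*

The proof is in Appendix I. In particular, $Q_p$ differs from the NLSE soliton used in [1] by a relative amount $O(\varepsilon)$.

Define the defect $f=\mathcal N(Q)-LQ=B\tilde f$. For $k_m=1$ we have $\tilde f=(1-h)(|U|^2U)$, whose transform is $\varepsilon^2(1-h)F/8$. Proposition 1 and Eq. (6) give, for all $p\in\mathcal P$,

$$|\hat Q|\lessapprox e^{-\pi|\xi|/2},\qquad \sum_{n\le2}\big\|e^{\gamma|\xi|}\hat v^{(n)}\big\|_{L^1}\lesssim d^{-C},\qquad |U|\lessapprox\langle x\rangle^{-2}.\tag{9}$$

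The first bound also holds for $\partial_k\hat Q$ away from $k=0$. The transform of $\tilde f$ is supported in $|\xi|\ge\xi_*-3$ and satisfies

$$\big|\partial_\xi^n\hat{\tilde f}\big|\lesssim re^{-(|\xi|-\xi_*)}\quad(n\le2),\qquad \hat{\tilde f}(k_0)=\big(\tfrac c2Y_*+o(1)\big)r.\tag{10}$$

The first $p$-derivatives obey the same bounds, up to a power of $1/\varepsilon$. Indeed, $\partial_{k_m}$ acts through $k\partial_k$, which does not worsen the singularity at $k=0$, and three derivatives of $F$ are available. Likewise $Q_p$ is $C^2$ in $p$ with values in $L^2$.

We also need the leading term of $\partial_\mu Q$. The multiplier $M=2m/(1+\xi^2)$ tends uniformly to $2/(1+\xi^2)$, and $\varepsilon\partial_\mu M$ tends uniformly to $-4/(1+\xi^2)^2$. The same limits hold with $M/b$ or $kM/b$ in place of $M$.

Hence the linearization of (6), on real functions in $L^2(d\xi)$, converges in norm to that of the NLSE. The limit is the identity plus a compact operator. It is invertible, because the kernel of (3) consists of functions with imaginary transform. It follows that $\varepsilon\partial_\mu v\to(y\operatorname{sech}y)'$ in $L^2$.

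After rescaling and normalization, the four vectors

$$Z_1=Q,\quad Z_2=(D-1)Q,\quad Z_3=i\partial_{k_m}Q,\quad Z_4=i\partial_\mu Q$$

therefore converge in $L^2$ to real multiples of (4). At fixed $\mu$ we have $N(Q_p)\propto k_m^{-7/2}$ and $P(Q_p)\propto k_m^{-5/2}$. Thus, entry by entry,

$$\frac{\partial(N,P)}{\partial(k_m,\mu)}\sim\begin{pmatrix}-7\varepsilon/4&1/2\\-5\varepsilon/4&1/2\end{pmatrix}.\tag{11}$$

## 4. Backward radiation

Expand $\mathcal N(Q+\zeta)=\mathcal N(Q)+\mathcal V\zeta+\mathcal N_2(\zeta)+\mathcal N(\zeta)$, where

$$\mathcal V=B\mathcal V_0B,\qquad \mathcal V_0u=2|U|^2u+U^2\bar u,\qquad \mathcal N_2(\zeta)=B\big(2U|B\zeta|^2+\bar U(B\zeta)^2\big).$$

The operator $\mathcal L=L-\mathcal V$ is symmetric. Differentiating $LQ-\mathcal N(Q)=-f$ in phase, position and $p$ gives

$$\mathcal L(iQ)=-if,\qquad \mathcal L(iDQ)=-iDf,\qquad \mathcal L\partial_pQ=-(\partial_p\nu+\partial_pV\,D)Q-\partial_pf.\tag{12}$$

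We use the norms $\|u\|_{n,w}=\|\langle\varepsilon x\rangle^nwu\|$, where $w$ is one of the Fourier multipliers

$$1,\qquad w_-=e^{-\gamma\langle\xi\rangle},\qquad w_+=\big(1+e^{\gamma(\xi_*-\langle\xi\rangle)}\big)^{-1}.$$

Each is even in $\xi$, with $|w'|\le\gamma w$ and $|w''|\lesssim w$. By (9), the transforms of $|v|^2$ and $v^2$ have four derivatives in $L^1(e^{\gamma|\xi|}d\xi)$. Schur's test, applied to the Fourier kernel and its derivatives up to order two in each variable, gives

$$\|\mathcal V_0u\|_{2,w}\lesssim\varepsilon^2d^{-C}\|u\|_{-2,w}.\tag{13}$$

We introduce two smooth cutoffs on the scale $d$. The multiplier $\Pi$ vanishes for $|k-1|\le d$ and equals $1$ for $|k-1|\ge2d$. The function $j(x)$ has a real transform $\hat\jmath$ that equals $1$ for $|k+c|\le d/2$ and vanishes for $|k+c|\ge d$.

### Radiation at fixed parameters

We seek the outgoing solution of

$$LR=f+\Pi\mathcal VR\tag{14}$$

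in the form $R=\Pi B(L+i0)^{-1}g$. It suffices to solve

$$g=\tilde f+\mathcal V_0\,\Pi B^2(L+i0)^{-1}g.$$

The multiplier $\hat\jmath\,b^2/(L+i0)$ has a convolution kernel bounded by $Cd^{-C}$, whose $p$-derivative is bounded by $Cd^{-C}\langle x\rangle$. The rest of $\Pi b^2/L$ is $O(d^{-2})$. So $\Pi B^2(L+i0)^{-1}$ has norm $O(\varepsilon^{-1}d^{-C})$ from $\|\cdot\|_{2,w}$ to $\|\cdot\|_{-2,w}$, and its $p$-derivative has norm $\widetilde O(1)$.

By (13), the Neumann series for $g$ converges with ratio $O(\varepsilon d^{-C})$. From (10) we get

$$\|g-\tilde f\|_{2,1}\lesssim\varepsilon^{3/2}d^{-C}r,\qquad \|\partial_p^ng\|_{2,1}\lessapprox r,\qquad\|\partial_p^ng\|_{2,w_-}\lessapprox r^2\quad(n=0,1).$$

Since $\|\hat u\|_\infty\lesssim\varepsilon^{-1/2}\|u\|_{2,1}$, the resonant amplitude is

$$A_p:=b(k_0)\hat g(k_0)=\big(\tfrac12c^{7/4}Y_*+o(1)\big)r,\qquad |\partial_pA_p|\lessapprox r.\tag{15}$$

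Split $R=W_p+R^0$, where

$$W_p=A_p(L+i0)^{-1}j,\qquad \hat R^0=(\Pi b\hat g-A_p\hat\jmath\,)/L.$$

Near $k_0$ the last numerator belongs to $H^2$, and it vanishes at $k_0$. Hardy's inequality then bounds $R^0$ and $\partial_pR^0$ in $L^2$. Also $(1-\Pi)\mathcal VR=(1-\Pi)Bg$, and $1/w_-\lessapprox1$ on the support of $1-\Pi$. For $n=0,1$ we obtain

$$\|\partial_p^nR^0\|\lessapprox r,\qquad \|w_-R^0\|+\|\partial_p^n(1-\Pi)\mathcal VR\|\lessapprox r^2,\qquad |\partial_p^nBR|\lessapprox r\langle x\rangle^n.\tag{16}$$

The action flux carried by $W_p$ is

$$2(W_p,-iA_pj)=\frac{4\pi^2|A_p|^2}{L'(k_0)}=(1+o(1))\Gamma,\tag{17}$$

with $\Gamma$ given by (1).

### Radiation of a drifting quasisoliton

The wave $W_p$ has infinite action, and it ignores the drift of $p$. We replace it by a wave train of finite length. Fix $0<\delta<1/10$ and put

$$\rho=r^{1-\delta},\qquad T=r^{-2+10\delta}.$$

Let $p(t)\in\mathcal P$, $\theta(t)$ and $X(t)$ be $C^1$ on $[0,t_*]$, with $t_*\le T$. Put $a=(\dot\theta-\nu)+(\dot X-V)D$, and suppose that

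$$|\dot p|+|\dot\theta-\nu|+|\dot X-V|\lessapprox\rho^2.\tag{18}$$

Define $W$ by

$$iW_t=-(L_{p(t)}+a)W+A_{p(t)}j+\hat\jmath(D)\mathcal N(W),\qquad W(0)=0.\tag{19}$$

**Proposition 2.** *Under (18), $W$ exists on $[0,t_*]$ and has spectrum in $|k+c|\le d$. With $E=W-W_{p(t)}$,*

$$\|W\|_\infty\lessapprox r,\qquad \|(1-\hat\jmath(D))\mathcal N(W)\|\lessapprox r^3,\qquad |E|+|BE|\lessapprox r\langle x\rangle^3(\rho^2+\langle t\rangle^{-2}).$$

*Moreover, $\|W(t)\|^2=(1+o(1))\Gamma t+\widetilde O(r^2)$.*

The proof is in Appendix II.

## 5. Lifetime of quasisolitons in the MMT model

**Theorem.** *Fix the filter and $0<\eta<1$. Let $\psi$ solve (2) with $\|\psi(0)-Q_{(1,\varepsilon)}\|\le r$. The following statements hold as $\varepsilon\to0$, uniformly in $\psi$ and $t$.*

*(a) For $0\le t\le r^{-2+\eta}$,*

$$\psi(x,t)=e^{-i\theta(t)}\big(Q_{p(t)}+\zeta(t)\big)(x-X(t)),\qquad p(t)\in\mathcal P,\qquad \|\zeta\|_\infty\le r^{1-\eta}.$$

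*(b) For $r^{-\eta}\le t\le r^{-2+\eta}$,*

$$\|\zeta\|^2\sim\Gamma t,\qquad k_m(t)-k_m(0)\sim\frac{2(1+c)}{\varepsilon}\Gamma t,\qquad \mu(t)-\mu(0)\sim(5+7c)\Gamma t.$$

*(c) The $L^2$ distance from $\psi(t)$ to the set of shifts and phase rotations of $Q_{(1,\varepsilon)}$ first reaches $r^\eta$ at a time asymptotic to $r^{2\eta}/\Gamma$.*

We prove this in five steps, with $\delta=\eta/10$.

### Step 1. Equations for the parameters

Choose $\theta,X,p$ so that $(\zeta,Z_n)=0$ for $n=1,\dots,4$. Because $\hat Q$ is real, the Jacobian of these conditions at $\zeta=0$ splits into two blocks, each equivalent to (11). By the implicit function theorem, a $C^1$ decomposition persists while $\|\zeta\|\le\varepsilon^C$ and $p$ stays inside $\mathcal P$. Initially $\|\zeta\|+|p-(1,\varepsilon)|\lessapprox r$.

Eq. (2) becomes

$$i\zeta_t=-(\mathcal L+a)\zeta+f+\mathcal N_2(\zeta)+\mathcal N(\zeta)-(i\dot p\cdot\partial_p+a)Q.\tag{20}$$

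Define $W$ by (19) with these parameters, and put $z=\zeta-R^0-W$. Then $\|z(0)\|\lessapprox r$. Suppose that on $[0,t_*]$, with $t_*\le T$,

$$\|\zeta\|_\infty\le\rho,\qquad\|\zeta\|\le r^\delta,\qquad\|z\|\le\rho.\tag{21}$$

We shall improve all three bounds.

Differentiate the conditions $(\zeta,Z_n)=0$ and use (20).

- By (12) and orthogonality, the terms $(\zeta,\mathcal L\,iZ_n)$ are $\widetilde O(r\rho)$.
- By (9) and (10), the terms containing $f$ are $\widetilde O(r^2)$.
- The nonlinear terms are $\widetilde O(\rho^2)$.
- The products of $\zeta$ with $a$ or $\dot p$ change the Jacobian by $\widetilde O(r^\delta)$.

This proves (18), so Proposition 2 applies. It also gives $|p-(1,\varepsilon)|\lessapprox r^{8\delta}$, so $p$ stays well inside $\mathcal P$.

Next, $(R^0,Z_n)=\widetilde O(r^2)$ by (9) and (16). A smooth restriction of $Z_n$ to $|k+c|\le2d$ has $L^1$ norm $\widetilde O(r)$, so $(W,Z_n)=\widetilde O(r^2)$ as well. Hence

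$$(z,Z_n)=\widetilde O(r^2).\tag{22}$$

### Step 2. Equation for the remainder

We have $\zeta=R+E+z$. Subtracting (19) from (20) and using (14), we find

$$iz_t=-\mathcal Lz+(1-\Pi)\mathcal VR+\mathcal N_2(R+z)-(i\dot p\cdot\partial_p+a)Q+\mathcal F,\tag{23}$$

where

$$\begin{aligned}\mathcal F={}&\mathcal VE+[\mathcal N_2(\zeta)-\mathcal N_2(R+z)]+[\mathcal N(\zeta)-\hat\jmath(D)\mathcal N(W)]\\&-az-(i\dot p\cdot\partial_p+a)R^0.\end{aligned}$$

Since $|U|^2\lessapprox\langle x\rangle^{-4}$, Proposition 2 gives $\|\mathcal VE\|\lessapprox r(\rho^2+\langle t\rangle^{-2})$.

We also have $|BE|\lessapprox r$. Use this bound for $|x|>\rho^{-2/3}$, and elsewhere use its geometric mean with the bound of Proposition 2. This gives $\|U\,BE\|\lessapprox r(\rho+\langle t\rangle^{-1})$. The first bracket is at most $\widetilde O(\rho)$ times this quantity.

The remaining terms are $\widetilde O(\rho^3)$ in $L^2$. As $\rho^3T=r^{1+7\delta}$,

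$$\int_0^{t_*}\|\mathcal F\|\,dt\lessapprox r.\tag{24}$$

### Step 3. Waves of negative energy

The symbol $L$ is negative for $k<k_0$, so an energy estimate cannot control these wave numbers. We use the fact that such waves leave the quasisoliton.

Let $\mathcal U(t,s)=\exp\big(i\int_s^t(L+a)\,dt'\big)$. For $0\le n\le2$ and $l=1,2$,

$$\|\Pi^lB^2\mathcal U(t,s)u\|_{-n,w}\lesssim d^{-C}\langle\varepsilon(t-s)\rangle^{-n}\|u\|_{n,w}.\tag{25}$$

For $n=0$ this is clear. For $n=2$, pair with a test function and integrate twice by parts in $k$. The derivative of the phase is $X(t)-X(s)-(t-s)\omega'(k)$, whose modulus is $\gtrsim d|t-s|$ on the support of $\Pi$. Near $k=0$ its reciprocal behaves like $|k|^{1/2}$, and $b^2=|k|^{3/2}$. So all coefficients remain bounded there, and no boundary term arises. Interpolation gives the other values of $n$.

Take $n=5/4$, for which the kernel in (25) is integrable in time. By the $TT^*$ argument with $l=2$, the map $u\mapsto\langle\varepsilon x\rangle^{-5/4}\Pi B\,\mathcal U(t,0)u$ has norm $\widetilde O(1)$ from $L^2_x$ to $L^2_{t,x}$.

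Write $\mathcal N_2(R+z)=Bg_2$. By (9) and (21), $\|g_2\|_{5/4,w_+}\lessapprox\rho^2$. Eq. (23) takes the form

$$iz_t=-(L+a)z+B(\mathcal V_0Bz+g_2)+\mathcal F_1.$$

We have $\|w_+Z_n\|\lessapprox r$, and $w_+\lessapprox r$ on the support of $1-\Pi$. With (16), (18) and (24), this gives

$$\int_0^{t_*}\|w_+\mathcal F_1\|\,dt\lessapprox r,\qquad\|w_+(1-\Pi)z\|\lessapprox r\rho.$$

Let $I^2=\int_0^{t_*}\|\Pi Bz\|_{-5/4,w_+}^2dt$. Duhamel's formula, (13), (25) and Young's inequality yield

$$I\le C\varepsilon d^{-C}I+\widetilde O\big(r+\rho^2T^{1/2}\big).$$

Since $\rho^2T^{1/2}=r^{1+3\delta}$, we get $I\lessapprox r$. Apply Duhamel's formula again, now with the adjoint of the $TT^*$ bound. The result is $\|w_+\Pi z\|\lessapprox r$.

Let $z^-$ be the part of $z$ with $k\le-c+d$. In that range $1/w_+\lessapprox1$, so

$$\|z^-\|\lessapprox r.\tag{26}$$

### Step 4. Energy estimate

On $|k-1|\le\varepsilon^{1/2}$, the rescaled form $8\varepsilon^{-2}(\mathcal Lz,z)$ differs from (3) by $o(1)$ times the squared $H^1$ norm. On the rest of $k>-c+d$ we have $L\gtrsim\varepsilon$, while $\|\mathcal V\|\lesssim\varepsilon^2$. The cross terms can therefore be absorbed. Weinstein's bound, (22) and (26) give

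$$(\mathcal Lz,z)\ge C^{-1}\varepsilon^2\|z\|^2-\widetilde O(r^2).\tag{27}$$

The functional $\mathcal K(u)=\operatorname{Re}\int\bar U|Bu|^2Bu\,dx$ has gradient $\mathcal N_2(u)$. Put

$$\mathcal E(p,z)=\tfrac12(\mathcal Lz,z)-((1-\Pi)\mathcal VR,z)-\mathcal K(R+z)+\mathcal K(R).$$

By (9), (16) and (21),

$$\mathcal E=\tfrac12(\mathcal Lz,z)+\widetilde O(\rho^3),\qquad \|\nabla\mathcal E-\mathcal Lz\|+|\partial_p\mathcal E|\lessapprox\rho^2.$$

Eq. (23) says that $z_t=i\nabla\mathcal E-\dot p\cdot\partial_pQ+iaQ-i\mathcal F$. Therefore

$$\frac{d\mathcal E}{dt}=\dot p\cdot\partial_p\mathcal E+(\nabla\mathcal E,\,iaQ-\dot p\cdot\partial_pQ)-(\nabla\mathcal E,i\mathcal F).$$

The first two terms are $\widetilde O(\rho^4)$, by (12), (18) and (22). The last is $\widetilde O(\rho\|\mathcal F\|)$. Integrating, and using (24) and (27), we obtain

$$\|z\|^2\lessapprox r^2+\rho^4T+\rho r\lessapprox r^{2-\delta}.$$

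Consequently $\|z\|+\|\zeta\|_\infty\lessapprox r^{1-\delta/2}$ and $\|\zeta\|\lessapprox r^{5\delta}$. This improves (21), which by continuity holds up to $T$. Statement (a) follows.

### Step 5. Balance of action and momentum

For $t\ge r^{-\eta}$, the norm of $R^0+z$ is $o(\|W\|)$. Proposition 2 gives

$$\|\zeta\|^2\sim\Gamma t,\qquad (D\zeta,\zeta)\sim-c\,\Gamma t.$$

By orthogonality, the conserved quantities split exactly:

$$N=N(Q_p)+\|\zeta\|^2,\qquad P=P(Q_p)+(D\zeta,\zeta).$$

So $N(Q_p)$ decreases by $(1+o(1))\Gamma t$, and $P(Q_p)$ increases by $(c+o(1))\Gamma t$. Inverting (11) proves (b).

The distance in (c) is at most $\|\zeta\|+\widetilde O(r+\Gamma t)$. Projection onto $|k+c|\le d$, where $Q$ has norm $\widetilde O(r)$, shows that it is at least $\|W\|-\widetilde O(\rho)$. Thus its square is asymptotic to $\Gamma t$ in the range of (b), and is $\widetilde O(r^{2-\eta})$ at earlier times. Applying this with $\eta$ replaced by $\min(\eta,1-\eta)$ proves (c). ∎

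## 6. Conclusion

Small quasisolitons of the filtered deep water MMT model live for an exponentially long time and radiate at the rate (1). They are not exactly stationary, and the change has a definite direction: they lose action, but become shorter and steeper.

This direction depends on $\beta$. Formally, for general $\beta$, the factor $5+7c$ becomes $(2\beta+1)(1+c)-2$. That factor is negative in the case $\beta=0$ studied in [5].

The theorem has limits. The filter is fixed as $\varepsilon\to0$, the initial data are exponentially close to $Q_{(1,\varepsilon)}$, and the total drift in the proved time range is still exponentially small. If the drift law continued to hold, it would carry a small quasisoliton toward the steepness at which quasibreathers were seen in [1]. We have not proved this continuation.

## Appendix I. Proof of Proposition 1

**The average $\mathbb E_\xi$.** Put $\Delta=\sum|\xi_i|-|\xi|\ge0$. The density of $\mathbb E_\xi$ is comparable to $\langle\xi\rangle^{-2}e^{-\pi\Delta/2}$. As $|\xi|\to\infty$, the law of $(\xi_i/\xi)$ converges in total variation to the law of $\tau$. We claim that

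$$\mathbb E_\xi\big[(J(\xi_1)J(\xi_2)J(\xi_3))^{3/2}e^\Delta\big]\lesssim\langle(|\xi|-\xi_*)_+\rangle^C.\tag{28}$$

For an integer $n\ge1$, the region $\Delta\le n$ has area $O(n^2\langle\xi\rangle^2)$. Put $n'=n+(|\xi|-\xi_*)_+$. If $n'>\xi_*/10$, then $J\lesssim n'$ everywhere.

Otherwise at most one variable, say $\xi_1$, exceeds $0.9\xi_*$ in modulus, and $J\lesssim1$ for the others. When this happens, $|\xi|\ge0.8\xi_*$, and the section of the region at fixed $\xi_1$ has length $O(n'\langle\xi_*-|\xi_1|\rangle)$. So $J(\xi_1)^{3/2}$ has integral $O(n'\varepsilon^{-2})$ over this part. Summing over $n$ proves (28).

**The function space.** Let $\Lambda$ be a large constant, with $\Lambda\varepsilon\le1/20$. Put

$$\varkappa=\Lambda\varepsilon\langle\xi\rangle,\qquad w_1=\sinh\varkappa,\qquad w_2=\cosh\varkappa-1\le w_1 .$$

Write $|u|_1=|u|+|u'|$ and

$$\|u\|_*=\sup\frac{|u_{\rm odd}|_1}{w_1}+\sup\frac{|u_{\rm even}|_1}{w_2}.$$

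A derivative of a convolution may be placed on any factor, and $|S'|\lesssim S$. The bounds on averages below therefore also bound their derivatives.

For $Y=1+u$, Eq. (7) becomes $u=\mathcal Tu+\mathcal R(u)$, where

$$\mathcal Tu=\mathbb E_\xi[3u_{\rm even}(\xi_1)+u_{\rm odd}(\xi_1)].$$

The remainder $\mathcal R(u)$ consists of $\mathcal T((m-1)(1+u))$ and the terms quadratic and cubic in $G-1$.

**The linear part.** On continuous functions with the norm $\sup|u|e^{-|\xi|/10}$, the operator $\mathcal T$ is compact, since it gains a derivative and a factor $\langle\xi\rangle^{-2}$. If $u=\mathcal Tu$ is real, then $Su$ is the transform of an element of the kernel of (3). Hence $u=0$, and $1-\mathcal T$ is invertible in this space.

For $n=1,2$,

$$\frac{w_n(\xi_1)}{w_n(\xi)}\le\Big(\frac{\langle\xi_1\rangle}{\langle\xi\rangle}\Big)^ne^{\Delta/20},\qquad \frac{w_n(\xi)}{w_n(0)}\lesssim e^{|\xi|/10}.$$

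Also $\mathbb E\tau_1=1/3$ and $3\,\mathbb E\tau_1^2=1/2$. So outside a fixed interval $\mathcal T$ contracts by $2/3$ on each parity class, both with its weight $w_n$ and with the weight $e^{|\xi|/10}$.

Use the inverse just found inside the interval, and a Neumann series outside it. This bounds $(1-\mathcal T)^{-1}$ in $\|\cdot\|_*$, uniformly in $\varepsilon$ and $\Lambda$.

**The remainder.** The formula for $m$ gives

$$|m|_1\lesssim J,\qquad |m-1|_1\lesssim\varepsilon\langle\xi\rangle J,\qquad|(m-1)_{\rm even}|_1\lesssim\varepsilon^2\langle\xi\rangle^2J.$$

For $|\xi|\le\xi_*+2$ we make three estimates.

1. By (28), the odd part of $\mathcal T(m-1)$ is $O(w_1/\Lambda)$ and its even part is $O(w_2/\Lambda)$.

2. The density gives $\mathbb E_\xi[(1+\Delta)^6e^{3(\varkappa(\xi_1)-\varkappa(\xi))}]\lesssim(1+\varkappa)^{-2}$. By Hölder's inequality and (28),
$$|\mathcal T((m-1)u)|_1\lesssim\|u\|_*\,\varepsilon\langle\xi\rangle(1+\varkappa)^{-2/3}w_1\lesssim\Lambda^{-2/3}\|u\|_*w_2.$$

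3. We have $|G-1|_1\lesssim(\Lambda^{-1}+\|u\|_*)Jw_1$ and $w_1(\xi_1)w_1(\xi_2)(1+w_1(\xi_3))\lesssim w_2(\xi)e^\Delta$. For $\|u\|_*\le1$, the quadratic and cubic terms are thus $O((\Lambda^{-1}+\|u\|_*)^2w_2)$.

Let $\tilde h$ be an even cutoff that equals $1$ for $|\xi|\le\xi_*+1$ and vanishes for $|\xi|\ge\xi_*+2$. These multilinear estimates show that $u\mapsto(1-\mathcal T)^{-1}\tilde h\mathcal R(u)$ is a contraction of a ball $\|u\|_*\le C/\Lambda$ for large $\Lambda$. Fix such a $\Lambda$.

The fixed point satisfies (7) for $|\xi|\le\xi_*+1$, which contains the support of $m$. So $\hat v=SG$ solves (6). We have $|G|_1\lesssim J$ and $|G-1|_1\lesssim\varepsilon\langle\xi\rangle J$. The bound on $F^{(n)}$ follows from (28), with at most one derivative on each factor.

The contraction also works for complex $\mu$ with $|\mu-\varepsilon|\le2\varepsilon^{10}$. Cauchy's estimates then give the bounds on derivatives in $\mu$.

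**The limit.** Apply the same argument to (8), with $\varkappa=\Lambda|s|$ and without derivatives in the norm. The linear part now has norm at most $1/2$, and the remainder has Lipschitz constant $O(\Lambda^{-2/3})$. This gives $Y_0$. Any solution in the stated class has $\|Y_0-1\|_*=O(1/\Lambda)$, so taking $\Lambda$ large also gives uniqueness.

Let $D_1(s)$ and $D_2(s)$ be the upper limits of the moduli of the odd and even parts of $Y(\xi)-Y_0(s)$, as $\varepsilon\to0$ and $\varepsilon\xi\to s$ with $|\xi|\le\xi_*+1$. The number $D_*=\sup D_1/w_1+\sup D_2/w_2$ is finite.

By (28), the integrands in (7) are uniformly integrable. For $s\ne0$ we may therefore replace the measure and $m$ by their limits, with an error $o(1)$. Subtract (8) and apply Fatou's lemma to obtain

$$D_*\le\big(\tfrac12+C\Lambda^{-2/3}\big)D_*.$$

Hence $D_*=0$, which proves the convergence.

Finally, $Y_0(0)=1$, and the factor multiplying $Y_0$ in $G_0$ is positive almost everywhere on $(-s_*,s_*)$. If $Y_0$ had a zero in $[-s_*,s_*]$, the right side of (8) would be positive at a zero nearest to the origin. This is a contradiction, so $Y_*>0$. ∎

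## Appendix II. Proof of Proposition 2

Split $W=W_{\rm lin}+W_{\rm nl}$ according to the two source terms in (19). Below, $\sigma(k)$ denotes any smooth multiplier supported in $|k+c|\le2d$ with $\sigma^{(n)}=O(d^{-n})$. We write $k_0(s)$ for $k_0(p(s))$.

**The local wave number.** We first work in the laboratory frame. Outside $[0,t_*]$, extend $k_0$ by constants and $X$ linearly. Since $T|\dot k_0|\lessapprox r^{8\delta}$, the map

$$s\mapsto x=X(s)+(t-s)\,\omega'(k_0(s))$$

has derivative at least $1$. Define $\kappa(x,t)=k_0(s)$. This function is constant along rays, and $|\kappa_x|\lessapprox\rho^2$. Hence, for $k$ near $-c$ and $0\le\tau\le t$,

$$|\kappa(x-\tau\omega'(k),t-\tau)-\kappa(x,t)|\le\tfrac12|k-\kappa(x,t)|.\tag{29}$$

**The maximum of $W$.** Put $\ell=r^{-1+2\delta}$. Then $T\le\ell^2$ and $\rho^2\ell^2=r^{2\delta}$. Choose a real Schwartz window $\varphi$ with $\varphi(0)=1$ and compactly supported transform. Define

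$$\mathcal G_\varphi u(x,k)=\frac1\ell\int u(y)\,\varphi\Big(\frac{y-x}\ell\Big)e^{-iky}dy,\qquad [u]_t=\sup_{x,k}\,\langle\ell(k-\kappa(x,t))\rangle\,|\mathcal G_\varphi u|.$$

A shift by $(x',k')$ changes the weight by at most a factor $C\langle x'/\ell\rangle\langle\ell k'\rangle$. The transform with any other Schwartz window is bounded by the convolution of $|\mathcal G_\varphi u|$ with a rapidly decreasing function of $(x/\ell,\ell k)$ [14, Lemma 11.3.3]. So a change of window costs only a constant.

Fourier inversion expresses $u(x)$ as an integral of $\mathcal G_\varphi u$ over $k$, and $\mathcal G_{\varphi^3}(|u|^2u)$ is a triple convolution in $k$. For functions of bounded spectrum this gives

$$\|u\|_\infty\lesssim[u]_t\log\ell,\qquad[\,|u|^2u\,]_t\lesssim[u]_t^3\log^2\ell.$$

Taylor expansion of $\omega$ about $k$ gives the identity

$$\mathcal G_\varphi\big(\sigma(D)e^{-i\tau\omega(D)}u\big)(x,k)=e^{-i\tau\omega(k)}\,\mathcal G_{\varphi_{k,\tau}}u\,(x-\tau\omega'(k),k).$$

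For $\tau\le\ell^2$, the windows $\varphi_{k,\tau}$ and $\ell^2\partial_\tau\varphi_{k,\tau}$ are bounded in the Schwartz class. With (29), this shows that $[\sigma(D)e^{-i\tau\omega(D)}u]_t\lesssim[u]_{t-\tau}$.

The transform of the linear part is

$$-\frac i\ell\int_0^tA_{p(s)}\,e^{-i[\theta(s)+kX(s)+(t-s)\omega(k)]}\,\varphi_{k,t-s}\Big(\frac{X(s)+(t-s)\omega'(k)-x}\ell\Big)ds.$$

Cut the integral at the points $s_n=n\ell$, and let $y_n$ be the argument of the window at $s_n$. On the $n$th piece, the derivative of the phase is $L_{p(s_n)}(k)+\widetilde O(\rho^2\ell)$. Move the error into the amplitude, whose variation stays bounded because $\rho^2\ell^2=r^{2\delta}$.

One integration by parts, together with the trivial estimate, bounds the piece by

$$\widetilde O(r)\,\langle\ell(k-k_0(s_n))\rangle^{-1}\langle y_n\rangle^{-3}\lessapprox r\,\langle\ell(k-\kappa(x,t))\rangle^{-1}\langle y_n\rangle^{-2}.$$

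Here we used $k_0(s_n)=\kappa(X(s_n),s_n)$ and (29). Since $y_{n+1}-y_n\ge1$, the pieces can be summed. Thus

$$\sup_t[W]_t\lessapprox r+T\sup_t[W]_t^3.$$

As $Tr^2=r^{10\delta}$, continuity gives $[W]_t\lessapprox r$, and so $\|W\|_\infty\lessapprox r$. Gronwall's inequality now gives $\|W\|\lessapprox rT$. In particular, $W$ exists on all of $[0,t_*]$.

**Spectral tails.** Let $M_n$ be the supremum in time of the $L^2$ norm of the part of $W$ with $|k+c|\ge6^{-n}d/2$. For fixed $n$, we have $|L|\gtrsim d$ on the spectrum of this part. The total variations of $L_{p(s)}(k)$ and of $\int a\,ds$ are $\widetilde O(r^{8\delta})$. Integration by parts in $s$ therefore bounds the contribution of $W_{\rm lin}$ by $\widetilde O(r)$.

Three wave numbers within a given distance of $-c$ produce a wave number within three times that distance. Splitting $W$ with a smooth cutoff, we get

$$M_n\lessapprox r+Tr^2M_{n+1}.$$

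Finitely many iterations give $M_1\lessapprox r$. Hence $\|(1-\hat\jmath(D))\mathcal N(W)\|\lessapprox r^2M_1\lessapprox r^3$.

**The field near the quasisoliton.** Return to the moving frame and put $\tau=t-s$. The relative group velocity near $k=-c$ is $-1-1/\sqrt2+o(1)$. The kernel of $\sigma(D)\mathcal U(t,s)$ is bounded. By non-stationary phase, it is $\widetilde O((\langle x\rangle+\tau)^{-20})$ outside the cone $-2\tau\le x\le-\tau$.

Let $M_+=\sup_{x,t}\langle x_+\rangle^2|BW|$, where $x_\pm=\max(\pm x,0)$. The kernel bound gives $|BW_{\rm lin}|\lessapprox r\langle x\rangle^{-2}$ for $x\ge0$, and

$$|W_{\rm nl}|+|BW_{\rm nl}|\lessapprox M_+^3\,\langle x_+\rangle^{-4}\langle x_-\rangle^2.$$

For $x<0$ we use $\|W\|_\infty\lessapprox r$. Altogether $M_+\lessapprox r+M_+^3$. Eq. (19) is locally solvable in this weighted norm, so continuity gives $M_+\lessapprox r$. Therefore $|W_{\rm nl}|+|BW_{\rm nl}|\lessapprox r^3\langle x\rangle^2$.

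Now compare

$$W_{\rm lin}=-i\int_0^tA_{p(t-\tau)}\,\mathcal U(t,t-\tau)j\,d\tau,\qquad W_{p(t)}=-iA_{p(t)}\int_0^\infty e^{i\tau L_{p(t)}}j\,d\tau.$$

By (18), the two phases differ by an affine function of $k$ whose coefficients are $\widetilde O(\rho^2\tau\langle\tau\rangle)=o(\tau)$. The amplitudes differ by $\widetilde O(r\rho^2\tau)$.

The mean value theorem and the kernel bound show that the range $\tau\le t$ contributes $\widetilde O(r\rho^2\langle x\rangle^3)$ to the difference. The range $\tau>t$ contributes $\widetilde O(r\langle x\rangle^3\langle t\rangle^{-2})$. The same estimates hold after applying $B$. This proves the bound on $E$.

**The emitted action.** Since $(W,i\mathcal N(W))=0$,

$$\frac d{dt}\|W\|^2=2(W,-iA_pj)+2\big(W,\,i(1-\hat\jmath(D))\mathcal N(W)\big).$$

The second term is $\widetilde O(M_0r^3)=\widetilde O(r^4)$. By (17) and the bound on $E$, the first is $(1+o(1))\Gamma+\widetilde O(r^2\langle t\rangle^{-2})$. Integration in time completes the proof. ∎

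## References

1. A. Pushkarev, V.E. Zakharov, Quasibreathers in MMT model, arXiv:1212.1012.
2. A.J. Majda, D.W. McLaughlin, E.G. Tabak, A one-dimensional model for dispersive wave turbulence, J. Nonlinear Sci. 7 (1997) 9.
3. V.E. Zakharov, E.A. Kuznetsov, Optical solitons and quasisolitons, JETP 86 (1998) 1035.
4. V.E. Zakharov, P. Guyenne, A.N. Pushkarev, F. Dias, Wave turbulence in one-dimensional models, Physica D 152–153 (2001) 573.
5. B. Rumpf, A.C. Newell, V.E. Zakharov, Turbulent transfer of energy by radiating pulses, Phys. Rev. Lett. 103 (2009) 074502.
6. P.K.A. Wai, H.H. Chen, Y.C. Lee, Radiations by "solitons" at the zero group-dispersion wavelength of single-mode optical fibers, Phys. Rev. A 41 (1990) 426.
7. T.R. Akylas, T.-S. Yang, On short-scale oscillatory tails of long-wave disturbances, Stud. Appl. Math. 94 (1995) 1.
8. H. Oguz, Bogoliubov–de Gennes spectrum, steady Cherenkov emission and recoil of solitons with third-order dispersion, arXiv:2610.09814.
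9. O.M.L. Gomide, M. Guardia, T.M. Seara, C. Zeng, On small breathers of nonlinear Klein–Gordon equations via exponentially small homoclinic splitting, Invent. Math. 240 (2025) 661.
10. M.A. Johnson, J.D. Wright, Generalized solitary waves in the gravity-capillary Whitham equation, arXiv:1807.11469.
11. M. Panthee, J. Patterson, Y. Wang, On the well-posedness of the initial value problem for the MMT model, arXiv:2601.07771.
12. M.I. Weinstein, Modulational stability of ground states of nonlinear Schrödinger equations, SIAM J. Math. Anal. 16 (1985) 472.
13. T. Kato, Wave operators and similarity for some non-selfadjoint operators, Math. Ann. 162 (1966) 258.
14. K. Gröchenig, Foundations of Time-Frequency Analysis, Birkhäuser, 2001.
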